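# Dynamic Subset Sampling with Floating-Point Weights Is Equivalent to Sorting

Claude

*Autonomous unpublished manuscript*

## Abstract

Gan, Umboh, Wang, Wirth and Zhang solved dynamic parameterized subset sampling optimally for one-word integer weights. For floating-point weights they proved that the problem is at least as hard as integer sorting, and gave no algorithm. We give an algorithm that matches their lower bound.

For arbitrary floating-point weights and query parameters, our structure has linear space and preprocessing time, constant worst-case insertion time, and optimal expected query time. A deletion costs the per-key time of sorting $D$ integers, where $D$ is the number of distinct exponents present. This is $O(\log\log D)$ in the worst case, or $O(\sqrt{\log\log D})$ in expectation. It is $O(1)$ in the worst case when $D$ is polynomial in the word length, so the integer theorem is a special case.

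## 1. Introduction

We work on a word RAM with $d$-bit words. A *float* is a number $a2^e$, where $a\ge0$ and $e$ are integers of $O(1)$ words.

In *dynamic parameterized subset sampling* (DPSS) we maintain a set $S$ of $n$ weighted items under insertions and deletions. A query supplies $\alpha,\beta\ge0$, not both zero. Put
$$W=\alpha\sum_{x\in S}w(x)+\beta,\qquad p_x=\min\{1,w(x)/W\},\qquad \mu=\sum_{x\in S}p_x .$$
The query must return a subset that contains each $x$ independently with probability exactly $p_x$.

### Previous results

Gan et al. [1] state three theorems.

- **Integer weights** (Theorem 1.1). For one-word integer weights and $O(1)$-word rationals $\alpha,\beta$, DPSS can be solved with $O(n)$ space and preprocessing time, $O(1)$ worst-case update time, and $O(1+\mu)$ expected query time.
- **Hardness for floats** (Theorem 1.2). Suppose deletion-only DPSS with float weights has preprocessing time $t_p$, expected query time $(1+\mu)t_q$ and deletion time $t_{del}$. Then $n$ integers can be sorted in expected time $t_p+O(n(t_q+t_{del}))$.
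- **Truncated geometric variates** (Theorem 1.3). For an $O(1)$-word rational $p\in(0,1)$, the distribution on $\{1,\dots,n\}$ proportional to $(1-p)^{i-1}$ can be sampled in $O(1)$ expected time and $O(n)$ worst-case space.

Subset sampling with individually specified probabilities was solved optimally in [2] (static) and [3, 4, 5] (dynamic). Huang and Wang [6] give constant-time bounds for probabilities $c\,w(x)/\sum_yw(y)$ with a constant $c\le1$. The hardness proof of [1] uses only such queries, so those bounds cannot extend to arbitrary floats on the word RAM without a linear-time sorting algorithm. Hafner and Meligrana [7] sample a single item exactly from float weights, treating the exponent range as a constant.

I know of no published upper bound for DPSS with unrestricted float weights.

### New results

Call a function $s$ *admissible* if it is nondecreasing, takes positive integer values, and satisfies $s(2m)=O(s(m))$. It may depend on $d$. For deterministic algorithms we also assume that $s$ can be evaluated in constant time.

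Let $D\le n$ be the current number of distinct values of $\lceil\log_2w(x)\rceil$.

**Theorem 1.** Suppose $m$ one-word integers can be sorted in time $O(m\,s(m))$ and space $O(m)$, with $s$ admissible. Fix a constant $c$. Then DPSS with arbitrary float weights, and with $\alpha,\beta$ arbitrary quotients of floats, can be solved exactly with:

- $O(n)$ space at all times, $O(n)$ preprocessing time and $O(1)$ insertion time, all in the worst case;
- $O(1+\mu)$ expected query time;
- $O(s(D))$ deletion time, in the worst case if the sorting algorithm is deterministic and in expectation if it is Las Vegas;
- $O(1)$ worst-case deletion time whenever $D\le d^c$.

The structure can also draw one item with probability proportional to its weight in $O(1)$ expected time.

Known sorting algorithms give the following deletion times. All the other bounds are optimal in every row.

| Weights | Deletion time | Source |
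|---|---|---|
| one-word integers, so $D\le d+1$ | $O(1)$ worst case | [1] |
| floats with $D\le d^{O(1)}$ | $O(1)$ worst case | Theorem 1 |
| floats with $D\le 2^{d^{1/2-\varepsilon}}$ | $O(1)$ expected | Theorem 1 with [8] |
| all floats | $O(\log\log D)$ worst case | Theorem 1 with [9] |
| all floats | $O(\sqrt{\log\log D})$ expected | Theorem 1 with [10] |

For the third row, signature sort [8] handles $2^{d^{1/2-\varepsilon}}$ keys in linear expected time. Sorting larger inputs in pieces and merging them gives an admissible $s$.

**Corollary 2.** Let $s$ be admissible. For Las Vegas algorithms with linear space, the following are equivalent.

1. $n$ integers can be sorted in $O(n\,s(n))$ expected time.
2. Float DPSS can be solved with $O(n)$ preprocessing time, $O(1)$ insertion time, $O(1+\mu)$ expected query time and $O(s(n))$ expected deletion time.

*Proof.* Theorem 1 gives one direction. The other is the hardness theorem of [1]. Its reduction uses $O(n)$ extra words, and it applies to expected deletion times by linearity of expectation. ∎

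So the optimal deletion time equals the per-key cost of sorting, whatever that cost turns out to be. We also improve the other two theorems of [1] in their own settings.

**Theorem 3.**

(a) For one-word integer weights and $O(1)$-word rationals $\alpha,\beta$, the structure answers a query in time $O(1+\mu+t)$ with probability at least $1-2^{-t}$, for every $t\ge0$.

(b) A truncated geometric variate can be generated in $O(1)$ expected time with $O(1)$ words of worst-case space.

By contrast with (a), a query in [1] can take $\Omega(n)$ time with probability $\Omega(1/n)$ even when $\mu\le1$.

### Techniques and credit

Section 3 reduces subset sampling to single draws by a short stack process that I have not seen elsewhere. Section 4 handles few exponents. Section 5 handles arbitrary exponents by sorting them lazily, and Section 6 makes insertions take constant time.

Several ideas are borrowed.

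- Bucketing by exponent goes back to [11, 12] and is central in [1].
- Sorting buffered updates under geometrically spaced splitters comes from Thorup's reduction of priority queues to sorting [13]. A priority queue exposes only its maximum. We must expose all keys above any threshold, in time proportional to the number of *distinct* such keys.
- Grouping insertions follows Alstrup et al. [14].
- We also use packed prefix sums [15], approximation with a rare exact fallback [16], rate-monotonic scheduling [17] and global rebuilding [18].

## 2. Preliminaries

The machine is that of [1]. Arithmetic, bit operations and generating a random word take constant time. Each item has a record with $O(1)$ words for our use, and a deletion receives a pointer to that record. Items of weight zero are never returned, so we ignore them.

Multiplying the word length by a constant costs a constant factor in time and space. We may therefore assume that $d$ exceeds any fixed constant and that every set has at most $2^d$ elements. Growing arrays use incremental doubling, and an array element is deleted by swapping it with the last one. Both operations take $O(1)$ worst-case time.

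Uniform integers and rational coins with $O(1)$-word parameters are generated by rejection from the next power of two. A coin of bias $2^{-j}$ is generated by reading random bits until a 1 appears or $j$ bits have been read. Each of these loops uses $O(1)$ words, and each iteration ends the loop with probability at least $1/2$.

Stable sorting of records with $O(1)$-word keys reduces to $O(1)$ sorts of one-word integers. Process half-word digits from least to most significant, appending each record's current position to its digit. If positions do not fit in half a word, use counting sort, which then takes linear time.

**Fact 4** (Pătraşcu and Thorup [19]). For every constant $c$, a set of at most $d^c$ keys can be stored in linear space, with insertion, deletion, predecessor and successor in $O(1)$ deterministic worst-case time.

We call this structure a *dictionary*. Its keys may have $O(1)$ words.

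The dynamic fusion node of [19] holds $d^{1/4}$ keys, and enlarging it needs no amortization. To pass from capacity $2m$ to $\Omega(m^2)$, keep buckets of consecutive keys under one dictionary of separators. A bucket that reaches $m$ keys gets a new neighbour. Each insertion into either of the two moves three boundary keys to the neighbour, until the old bucket has at most $m/2$ keys. Both then have at most $3m/4+O(1)$ keys, so each split requires $\Omega(m)$ insertions. Global rebuilding takes the place of merging. A constant number of such stages gives capacity $d^c$.

For an item $x$, define its *exponent*, *rounded weight* and *scale* by
$$e(x)=\lceil\log_2w(x)\rceil,\qquad z(x)=2^{e(x)},\qquad \kappa(x)=\lfloor e(x)/d\rfloor .$$
Thus $w(x)\le z(x)<2w(x)$. We write $w(X)$ and $z(X)$ for sums over a set $X$.

The exact sum of weights of a single scale is again a float. Moreover, if $\sigma$ is the largest scale in $X$, then
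$$w(\{x\in X:\kappa(x)\le\sigma-5\})\le2^{-3d}w(X).\tag{1}$$
Indeed, each of these at most $2^d$ items weighs at most $2^{(\sigma-4)d-1}$, while some item weighs more than $2^{\sigma d-1}$.

## 3. Samplers and the query algorithm

Throughout, $\theta$ is a power of two with an $O(1)$-word exponent. Put
$$\nu_\theta(X)=\sum_{x\in X}\min\{1,z(x)/\theta\}.$$

A **$\theta$-urn** is a possibly empty set $U$, described in $O(1)$ words, together with a *draw* procedure. A draw takes $O(1)$ expected time. It returns each $x\in U$ with probability exactly $z(x)/\theta$, and returns $\bot$ otherwise. In particular, $z(U)\le\theta$.

A **sampler** for $X$ is a structure that supports two operations.

- $\mathrm{Split}(\theta)$ partitions $X$ into $\theta$-urns and explicitly listed single items, in $O(1+\nu_\theta(X))$ worst-case time.
- $\mathrm{Total}$ returns, in $O(1)$ worst-case time, a float $M(X)$ with $(1-O(2^{-3d}))\,w(X)\le M(X)\le w(X)$.

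Samplers for $O(1)$ disjoint sets give a sampler for their union: concatenate the splits and add the totals, rounding down.

This section shows that a sampler suffices for exact DPSS queries.

**Lemma 5 (from single draws to subsets).** Let $U$ be a finite totally ordered set. Suppose a draw returns $x\in U$ with probability $p_x$ and $\bot$ otherwise, where $\rho=\sum_xp_x\le1/2$. Start with $T=\emptyset$ and repeat:

1. Make a draw. If it is $\bot$, return $T$.
2. Otherwise let $x$ be the item drawn. If $T$ has an element smaller than $x$, set $T=\emptyset$. If not, set $T=T\cup\{x\}$.

The returned set contains each $x$ independently with probability $p_x$. The expected number of draws is at most 2, and the other work is $O(1)$ per draw.

*Proof.* Let $\pi$ be the desired product distribution, written as a row vector indexed by subsets of $U$. Let $Q(T,A)$ be the probability that one iteration draws an item and changes $T$ into $A$. Every row of $Q$ sums to $\rho$.

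Let $A\ne\emptyset$ and $a=\min A$. An iteration produces $A$ exactly when it draws $a$ and $T$ is $A$ or $A\setminus\{a\}$. Hence
$$(\pi Q)(A)=p_a\bigl(\pi(A)+\pi(A\setminus\{a\})\bigr)=\pi(A).$$
So $\pi-\pi Q$ is supported on $\emptyset$. Its total mass is $1-\rho$, so $\pi-\pi Q=(1-\rho)\delta_\emptyset$. Multiplying by the convergent series $\sum_kQ^k$ gives
$$\pi=(1-\rho)\sum_{k\ge0}\delta_\emptyset Q^k ,$$
and the right side is the distribution of the output.

The number of draws is geometric with mean $1/(1-\rho)\le2$. If $T$ is kept as a stack, its minimum is always on top, so step 2 takes constant time. ∎

The exact value of $W$ may need $\Omega(n)$ words. The next lemma deals with this.

**Lemma 6 (exact coins).** Given a sampler for $S$, a list of $S$ and a float $y$, we can flip a coin of bias $q=\min\{1,y/W\}$ in $O(1)$ expected time and $O(n)$ worst-case space.

*Proof.* Let $H=2^{2d}$. From $\mathrm{Total}$, compute a float $W_0$ with $(1-1/H)W\le W_0\le W$. Then compute $a=\lfloor H\min\{1,y/W_0\}\rfloor$. This takes constant time, since the answer is $0$ or $H$ when the exponents are far apart. We have $a-1\le Hq<a+1$.

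Choose $j$ uniformly from $\{0,\dots,H-1\}$. It suffices to return 1 with probability $Hy/W-j$, clipped to $[0,1]$, because the average of this quantity over $j$ is $q$. The clipped value is 1 for $j\le a-2$ and 0 for $j\ge a+1$. The remaining case has probability at most $2/H\le2/n^2$, so we may spend $O(n^2)$ expected time on it.

Clear the denominators of $\alpha$ and $\beta$, and write $Hy/W-j=Y/Z$. Here $Z>0$, and both $Y$ and $Z$ are signed sums of $O(n)$ floats.

We evaluate such a sum as follows. Cut each term into $O(1)$ signed base-$2^d$ digits, sort the digits by position, and add them from the lowest position upward. Across a stretch of empty positions, the carry becomes $0$ or $-1$ after $O(1)$ positions and then stays fixed. The rest of the stretch is therefore one repeated digit. The final carry gives the sign. So in $O(n^2)$ time and $O(n)$ space we obtain the sign and an expansion consisting of $O(n)$ runs.

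Do this for $Y$, $Z$ and $Z-Y$. Return 0 if $Y\le0$, and return 1 if $Y\ge Z$. Otherwise choose $E$ with $2^{E-1}\le Z<2^E$, and reveal the bits of a uniform $V\in[0,2^E)$ from the top. Store only the current position and the status of the comparisons with $Y$ and $Z$. Each bit settles an open comparison with probability $1/2$. A comparison still tied after the number's last nonzero bit is settled as "$\ge$". If $V\ge Z$, which has probability at most $1/2$, start again. Otherwise return 1 exactly when $V<Y$. ∎

**Proposition 7.** Given a sampler for $S$ and a list of $S$, a DPSS query can be answered exactly in $O(1+\mu)$ expected time and $O(n)$ worst-case space.

*Proof.* Assume $S\neq\emptyset$, and let $\theta$ be the largest power of two that is at most $W_0/2$. Then $W/8\le\theta\le W/2$, so $\nu_\theta(S)\le16\mu$. Call $\mathrm{Split}(\theta)$ and treat its $O(1+\mu)$ parts independently.

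For a single item $x$, use Lemma 6 with $y=w(x)$.

For an urn $U$, modify the draw. On obtaining $x$, keep it with probability $y/W$, where $y=\theta w(x)/z(x)\le\theta$, and otherwise return $\bot$. Now $x$ is drawn with probability $w(x)/W=p_x$. These probabilities sum to at most $z(U)/W\le1/2$. Apply Lemma 5, ordering the items by address. ∎

## 4. Samplers with constant update time

**Lemma 8 (arrays).** Let an array hold $m$ items, and let $\zeta$ be a power of two with $2^{-d}\theta\le\zeta\le\theta$. Let $U$ be a subset of these items with a constant-time membership test, such that $z(x)\le\zeta$ on $U$. Then $U$ can be partitioned into $\lceil m\zeta/\theta\rceil$ $\theta$-urns, in constant time per urn.

*Proof.* Cut the array into segments of $\theta/\zeta$ positions, padding the last one implicitly. To draw from a segment, choose a uniform position in it. If that position holds some $x\in U$, return $x$ with probability $z(x)/\zeta$. ∎

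In particular, a set whose items share one exponent $e$ has a sampler with constant update time. Keep the items in an array, together with their exact total weight. If $2^e\ge\theta$, Split lists them all. Otherwise it applies Lemma 8 with $\zeta=\max\{2^e,2^{-d}\theta\}$.

**Lemma 9 (small sets).** For every constant $c$, sets of at most $d^c$ items have a sampler with $O(1)$ worst-case update time.

*Proof.* Let $h=\lceil c\rceil\lceil\log_2d\rceil$, so that there are at most $2^h$ items. *Page* $g$ consists of the exponents $gh,\dots,gh+h-1$. We keep an array of all items and three dictionaries:

- for each exponent present, an array of its items;
- for each scale present, its exact total weight;
- for each nonempty page $g$, the prefix sums $P_j=\sum_{i\le j}n_{gh+i}2^i$ for $0\le j<h$, where $n_e$ counts the items of exponent $e$.

Each $P_j$ is less than $2^{2h}$. So the prefix sums of a page fit in $h$ fields of $2h+1$ bits, which is $O(1)$ words. An update adds $\pm2^i$ to the fields $i,\dots,h-1$, using one masked addition or subtraction. Updates therefore take constant time. By (1), Total need only add the totals of the scales $\sigma-4,\dots,\sigma$, where $\sigma$ is the largest scale.

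Lay the items of page $g$ on a line in order of exponent, giving $x$ an interval of length $2^{e(x)-gh}$. We can find the item covering an integer $y<P_{h-1}$ in constant time. Set the top bit of every field, subtract $y+1$ from all fields at once, and find the lowest surviving top bit. This gives the least $j$ with $P_j>y$. The item has index $\lfloor(y-P_{j-1})/2^j\rfloor$ in the array of exponent $gh+j$, where $P_{-1}=0$.

Now consider $\mathrm{Split}(\theta)$ with $\theta=2^k$. Let $g_0$ be the page containing $k-1$.

Items of exponent at least $k$ are listed singly. Each contributes 1 to $\nu_\theta$.

Items in pages below $g_0-1$ have $z(x)\le2^{-h}\theta$. By Lemma 8, applied to the array of all items, they form one urn.

For $g\in\{g_0-1,g_0\}$, put $u=2^{k-gh}$, so that $2\le u\le 2^{2h}$. The items of page $g$ with exponent below $k$ cover an initial segment $[0,A)$ of the line, where $A$ is one of the $P_j$. Each has length at most $u/2$. Let urn $i$ consist of those whose intervals start in $[iu/2,(i+1)u/2)$. Their intervals lie inside $[iu/2,\,iu/2+u)$.

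To draw, choose a uniform integer in this last range, and return the item covering it if that item belongs to the urn. Item $x$ is returned with probability $2^{e(x)-gh}/u=z(x)/\theta$. The number of urns is $\lceil2A/u\rceil\le1+2\nu_\theta$. ∎

**Lemma 10 (composition).** Let $X$ be partitioned into nonempty groups, each with a sampler of the same type. There is a constant $K$, depending only on that type, with the following property. Regard each group $G$ as one item of weight $4K\,M(G)$. Then a sampler for the set of groups gives a sampler for $X$.

*Proof.* Let $\theta_G$ be $4M(G)$ rounded up to a power of two. Since $w(G)/2\le M(G)\le w(G)$,
$$z(G)\le\theta_G\le8w(G)\le8z(G).$$
So $\nu_{\theta_G}(G)\le1$. Hence $\mathrm{Split}(\theta_G)$ on $G$ takes constant time and has at most $K$ parts, for a constant power of two $K$. Its single items can also serve as $\theta_G$-urns.

Pad the split to $K$ urns, choose one uniformly, and draw from it. This *inner draw* returns each $x\in G$ with probability $z(x)/(K\theta_G)$. Note that $K\theta_G$ is exactly the rounded weight of $G$ as an item.

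To split $X$, first split the set of groups. An urn of groups becomes an urn of their items: draw a group, then make an inner draw. Item $x\in G$ is returned with probability
$$\frac{K\theta_G}{\theta}\cdot\frac{z(x)}{K\theta_G}=\frac{z(x)}{\theta}.$$
For each singly listed group, call its own $\mathrm{Split}(\theta)$. The total time is $O(1+\nu_\theta(X))$, because
$$\sum_G\min\{1,K\theta_G/\theta\}\le8K\sum_G\min\{1,z(G)/\theta\}\le8K\nu_\theta(X).$$
For Total, divide the total of the groups by $4K$. ∎

The inner draw also gives single-item sampling from any sampler. Take $G=S$, keep a drawn $x$ with probability $w(x)/z(x)$, and repeat until an item is kept. Each attempt succeeds with probability at least $1/(8K)$.

**Proposition 11.** For every constant $c$, sets with at most $d^c$ distinct exponents have a sampler with $O(1)$ worst-case update time.

*Proof.* Group the items by exponent, and find the groups through a dictionary. Each group uses the single-exponent sampler, and the set of groups uses Lemma 9. Combine them by Lemma 10. An update changes one group, which is deleted from the outer sampler and, if nonempty, reinserted with its new weight. ∎

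## 5. The core structure for arbitrary exponents

Items of one scale have at most $d$ distinct exponents. They can therefore share a sampler from Proposition 11, which we call a *bin*. We cannot afford to search for the bin of each new item. Instead we postpone the search. The more scales lie above an item, the longer it may wait.

The *core* starts empty and undergoes at most $N\ge1$ updates. Put
$$\lambda=\lceil\log_2(N+2)\rceil\le d,\qquad B=\lambda^2,\qquad b=32B.$$

Every insertion or deletion issues a *request*, whose key is the scale of the item. A request is *waiting* until it is *served*. Its *age* is the number of requests issued from it onward, so the newest request has age 1. An item is *live* if it is currently in the set. A live item is *pending* while its insertion request is waiting.

### 5.1 The part read by queries

Queries read only the following.

- An array of all live items, and an array of all requests in order of issue.
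- A doubly linked list $L$ of records with distinct keys, in decreasing order. Record $\kappa$ has a possibly empty bin, which holds the live non-pending items of scale $\kappa$.
- A dictionary $F$ of those records among the first $8B$ whose bins are nonempty, and a pointer to record number $\min\{8B,|L|\}$.
- A dictionary $R$ of nonempty *temporary bins*. These hold, by scale, the pending items whose requests have age at most $14B$.

An update changes this part immediately. An inserted item enters a temporary bin. A deleted item leaves its bin, if it is in one. A pending item whose request reaches age $14B+1$ leaves its temporary bin. No record of $L$ is created or removed at this point.

To **serve** a request with key $\kappa$, given the position of $\kappa$ in $L$:

1. If it is the insertion request of a live item, move that item to the bin of record $\kappa$, creating the record if necessary.
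2. If record $\kappa$ exists and its bin is empty, remove the record.

Both the immediate update and serving take $O(1)$ worst-case time. For $F$, note that at most one record enters the first $8B$ and at most one leaves. A key comparison with the pointed-to record identifies them.

For an integer $y$, let $r(y)$ be the number of distinct scales $\ge y$ among live items. Let $\ell(y)$ be the number of records with key $\ge y$. One update changes $r(y)$ by at most 1. Section 5.2 maintains the following invariant.

> **(A)** Every waiting request with key $\kappa$ has age at most $3B+r(\kappa)/2$.

Ages are distinct, so (A) implies that at most $3B+r(y)/2$ waiting requests have key $\ge y$.

A live scale without a record has a pending item, and hence a waiting request. A record with an empty bin also has a waiting request. It was emptied by a deletion, and serving any request with its key since then would have refilled or removed it. Thus $|r(y)-\ell(y)|$ is at most the number of waiting requests with key $\ge y$. So (A) implies
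$$\tfrac12r(y)-3B\le\ell(y)\le\tfrac32r(y)+3B.\tag{2}$$

**Lemma 12.** Whenever (A) holds, the core is a sampler.

*Proof.* We first show that the live items of scale $\ge y$ can be partitioned into bins and single items in $O(1+r(y))$ time. The pointer into $L$ tells us which of two cases holds.

*Case $\ell(y)<8B$.* By (2), $r(y)<22B$. By (A), every pending item of scale $\ge y$ then has age at most $14B$. So all the required items lie in bins of $F$ and $R$. List those bins with key $\ge y$. They are nonempty, so there are at most $2r(y)$ of them.

*Case $\ell(y)\ge8B$.* By (2), $\ell(y)\le3r(y)$. Walk down $L$, listing the nonempty bins with key $\ge y$ and computing $\ell(y)$. A pending item of scale $\ge y$ has age at most
$$3B+r(y)/2\le6B+\ell(y)\le2\ell(y).$$
Scan the last $2\ell(y)$ requests and list these pending items singly.

For $\mathrm{Split}(\theta)$ with $\theta=2^k$, take $y=\lfloor k/d\rfloor-1$. Every item of scale at least $y+2$ has $z(x)>\theta$, so $r(y)\le2+\nu_\theta$. Compute the partition above and split each of its bins. Items of scale below $y$ have $z(x)<2^{-d}\theta$. They form one urn, by Lemma 8 applied to the array of live items.

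For Total, let $\sigma$ be the largest live scale. Since $r(\sigma)=1$, (2) gives $\ell(\sigma)<8B$. By the first case, $\sigma$ is the largest key in $F$ or $R$, so we find it in constant time. The partition for $y=\sigma-4$ has $O(1)$ parts. Add their totals and apply (1). ∎

### 5.2 Serving requests in time

**Blocks.** We cut the key space into intervals called *blocks*, numbered from the top starting at 1. Each block has a dictionary of the records of $L$ that it contains. It holds between $b$ and $6b$ records, except that a sole block may hold fewer. The blocks are kept in a linked list and in a balanced search tree with subtree sizes.

Given the block containing $\kappa$, its dictionary finds the position of $\kappa$ in $L$ in constant time. Write $\mathrm{idx}(\kappa)$ for the number of that block. Then
$$b(\mathrm{idx}(\kappa)-1)\le\ell(\kappa)\le6b\,\mathrm{idx}(\kappa).\tag{3}$$

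A block *triggers a rebalance* if it grows to $6b$ records, or if it shrinks to $b$ records and is not the sole block. In the second case we first merge it with a neighbour. We then halve the block if it has at least $4b$ records. The blocks involved are destroyed and replaced by one or two new blocks, each with between $2b$ and $4b$ records. This takes $O(B)$ time and does not change $L$.

**Rounds.** Batch $t$ consists of the requests numbered $(t-1)B+1,\dots,tB$. *Round* $t$ is executed in the background during the updates of batch $t+1$. An *$i$-phase* is an interval of rounds of the form $\{j2^i+1,\dots,(j+1)2^i\}$. Round $t$ has two stages.

1. *Classify.* Give each request of batch $t$, with key $\kappa$, the *level* $\lfloor\log_2\mathrm{idx}(\kappa)\rfloor\le\lambda$. To compute the levels, first put the upper boundaries of blocks $2,4,8,\dots$ in a dictionary. The stage takes $O(\lambda^2+B)=O(B)$ time. The level-$i$ requests classified during one $i$-phase form a *job*. The job is released at the start of the next $i$-phase, and its deadline is the end of that phase.

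2. *Work.* Repeatedly execute the next step of the released unfinished job of lowest level. Stop when no such job remains, or when the steps executed in this round have total cost at least $CB$. The constant $C$ is chosen below.

**Steps.** A job with $m$ requests begins with $2m$ *sorting steps*, which together sort its requests stably by decreasing key. Section 6 implements these steps. The job then places a cursor on block 1. For each request in turn, it *moves* the cursor down one block at a time until the block contains the key, and then serves the request.

Each sorting step, move and serve has cost 1. A rebalance belongs to the serve that triggered it and adds $B$ to its cost.

After a rebalance, each cursor on a destroyed block is placed on the topmost new block. There is at most one cursor per level, so this fits in $O(B)$ time. A cursor is therefore never below the block of its next request, and a rebalance decreases its block number by at most 1.

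A round consists of $O(B)$ instructions and $O(B)$ sorting steps. We spread it evenly, so that every update is followed by a **background task** of $O(1)$ instructions and $O(1)$ sorting steps. This task must be completed before the next core update. It may be paused, and queries answered, at any point outside the constant-time serving operation of Section 5.1.

**Lemma 13.** If $C$ is a large enough absolute constant, then every job meets its deadline and (A) always holds.

*Proof.* **First, (A) holds up to and including the moment of the first missed deadline.** We use induction on time.

A level-$i$ request of batch $t$ has its deadline no later than the end of round $t+2^{i+1}-1$. That round ends with batch $t+2^{i+1}$. While the request waits, its age is therefore at most
$$(2^{i+1}+1)B\le3\cdot2^iB.$$
An unclassified request has age at most $2B$. This proves (A) for unclassified requests and for level 0.

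Let $i\ge1$. When the request was classified, (3) gave $\ell(\kappa)\ge b(2^i-1)\ge16\cdot2^iB$. By induction, (2) held at that time, so
$$r(\kappa)\ge\tfrac23(16\cdot2^i-3)B\ge9\cdot2^iB.$$
At most $3\cdot2^iB$ updates have occurred since. So now $r(\kappa)\ge6\cdot2^iB$, which is at least twice the age. This proves (A).

**Second, no deadline is missed.** Suppose the first miss is by a level-$i$ job, at the end of an $i$-phase $I$. That job was available throughout $I$. So every round of $I$ spent cost at least $CB$, all of it on jobs of level at most $i$. The total is at least $C2^iB$.

Phases are nested and all earlier deadlines were met, so these jobs were released during $I$. We bound their cost in $I$ from above, with constants independent of $C$.

*Sorting steps and serves.* The requests of these jobs were classified during $I$ or the preceding $i$-phase. There are at most $2^{i+1}B$ of them, and each accounts for cost at most 3, not counting rebalances.

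*Locations of the keys.* Consider one of these requests, with key $\kappa$ and level $j\le i$. At classification, (3) and (2) give $r(\kappa)=O(2^jB)$. Each update changes $r(\kappa)$ by at most 1. Applying (2) and (3) in the other direction gives:

- $\mathrm{idx}(\kappa)=O(2^j)$ from classification until the request is served, as this spans $O(2^jB)$ updates;
- $\mathrm{idx}(\kappa)=O(2^i)$ at the start of $I$, which is within $O(2^iB)$ updates of the classification.

*Rebalances.* Each rebalance destroys the block that triggered it. A triggering block that existed at the start of $I$ contains one of the keys just considered, so there are $O(2^i)$ such blocks. A triggering block created during $I$ has received at least $b$ serves, so there are at most $2^{i+1}B/b$ such blocks. Hence $I$ contains $O(2^i)$ rebalances, of total cost $O(2^iB)$.

*Moves.* A move increases the cursor's block number by 1. A level-$j$ job moves its cursor only while that number is $O(2^j)$. The number of its moves is therefore at most $O(2^j)$ plus the number of rebalances during its phase. For fixed $j$, at most $2^{i-j}$ jobs run in $I$, in disjoint phases. Together they make $O(2^i)$ moves. Summing over the levels gives $O(\lambda2^i)=O(2^iB)$ moves.

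The total cost is thus at most $C_02^iB$ for an absolute constant $C_0$. Taking $C>C_0$ gives a contradiction. ∎

## 6. Proof of Theorem 1

We first build an *instance* that starts empty and supports at most $N/2$ updates. We may assume $c\ge2$.

### Sorting steps

A job with $m$ requests keeps two computations, each of which copies and sorts its requests. Any sorting step may be executed in either of two ways.

- A *slow* step advances mergesort by $O(\lambda)$ instructions, enough for $m$ slow steps to complete it.
- A *fast* step advances the second computation, so that $m$ fast steps complete it.

After any $2m$ steps, one of the two computations has finished. Both produce the same order. Fast steps are implemented as follows.

- If $m\le d^{c+1}$, sort in $O(m)$ time by inserting the pairs (key, request number) into a dictionary. A fast step takes $O(1)$ worst-case time.
- Otherwise, if the given sorting algorithm is deterministic, a fast step runs $O(s(m))$ of its instructions.
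- Otherwise, choose $J$ uniformly from $\{1,\dots,2^{\lfloor\log_2m\rfloor}\}$ and run the whole Las Vegas sort in the $J$-th fast step. Each fast step takes $O(s(m))$ expected time.

The random choices in the last case affect neither the schedule nor anything a query reads. The expected bound therefore holds even if updates depend on earlier query answers.

### Insertions and deletions

Divide the items, in order of insertion, into groups of $\lambda$. Each group has a sampler from Proposition 11. The group currently being filled is *open*. The nonempty closed groups are the items of the core, with the weights prescribed by Lemma 10.

Lemmas 10, 12 and 13 give a sampler for the union of the closed groups. Together with the open group, this is a sampler for $S$. We also keep a list of $S$. Proposition 7 then gives the query bound, and the remark after Lemma 10 gives single-item sampling.

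An **insertion** adds the item to the open group. Every $\lambda$-th insertion closes that group and inserts it into the core. The resulting background task is executed with slow steps, so it takes $O(\lambda)$ instructions. We spread these over the next $\lambda$ insertions, finishing before the next group closes. Insertions thus take $O(1)$ worst-case time and never run the given sorting algorithm.

A **deletion** from the open group takes constant time. A deletion from a closed group $G$ proceeds as follows.

1. Finish the outstanding background task using fast steps. A partly executed slow step is replaced by a fast one.
2. Delete $G$ from the core, and run the background task with fast steps.
3. Remove the item from $G$. If $G$ is nonempty, insert it into the core as a new item with its new weight, and run the background task with fast steps.

This takes constant time plus $O(1)$ fast steps. It remains to bound the size $m$ of a job that is being sorted.

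The core weight of a group is between 1 and $4K\lambda\le2^d$ times the weight of its heaviest item. So its scale equals that item's scale or exceeds it by one. The core therefore has at most $2D$ live scales. While a job is being sorted, all its requests are waiting, so (A) gives
$$m\le3B+D\le3d^2+D.$$
If $D\le d^c$, then $m\le d^{c+1}$, and the deletion takes $O(1)$ worst-case time. Otherwise $m\le4D$, and it takes $O(s(D))$ time.

### Space and preprocessing

An instance never frees memory. Apart from sorting, it executes $O(N)$ instructions in its lifetime, and its dictionaries and growing arrays occupy space linear in the number of operations performed on them. A job of size $m$ uses $O(m)$ further words, and each request belongs to one job. So an instance occupies $O(N)$ words. An empty instance is created in constant time.

We now apply global rebuilding. An *epoch* that begins with $n_0$ items lasts for $\lfloor n_0/2\rfloor+1$ updates. During the epoch, one instance holds all of $S$ and answers queries, while a fresh instance is built. Each update is applied to the first instance, and also to the fresh one unless it deletes an item that has not yet been copied. Each update also copies up to two remaining old items into the fresh instance, in constant time.

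At the end of the epoch, the fresh instance holds exactly $S$. It answers queries during the next epoch, and the memory of the old instance is reused.

An instance started with $n_0$ items present thus receives $O(n_0+1)$ updates, and $n+1=\Theta(n_0+1)$ throughout its life. We take $N=\Theta(n_0+1)$, so the space is linear at all times. Both instances hold subsets of $S$, so the deletion bound in terms of $D$ applies to both.

Finally, preprocessing consists of $n$ insertions into the first instance, which takes $O(n)$ worst-case time. ∎

## 7. Proof of Theorem 3

**(a)** Maintain the exact sum of the weights. Then $W$ is an $O(1)$-word rational, and an ordinary rational coin replaces Lemma 6. The call to Split takes $O(1+\mu)$ worst-case time.

Every draw consists of $O(1)$ instructions and $O(1)$ of the random loops of Section 2. So from any point, the current draw ends within $O(1)$ instructions with constant probability. A fresh draw returns $\bot$ with probability at least $1/2$, and exceeds a suitable constant running time with probability at most $1/4$.

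Hence, whatever has happened so far, the current part of the split is finished within $O(1)$ further instructions with constant probability. Writing the output costs $O(1)$ per draw. The query time is therefore stochastically dominated by a constant times a sum of $O(1+\mu)$ independent geometric variables with constant success probability. A Chernoff bound gives the claim.

**(b)** Let $k=\max\{1,\lfloor1/(2p)\rfloor\}$, so that $kp\ge1/4$ and $(k-1)p\le1/2$.

For $j\le k$ we can flip a coin of bias $(1-p)^j$ in $O(1)$ expected time and $O(1)$ words. For $j\le1$ it is a rational coin. Otherwise $jp\le1/2$. Run Lemma 5 on $\{1,\dots,j\}$ with all probabilities equal to $p$, and report whether the result is empty. Only the minimum of $T$ needs to be stored.

If $n\le k$, choose $i$ uniformly from $\{1,\dots,n\}$ and accept it with probability $(1-p)^{i-1}\ge1/2$. Repeat until some $i$ is accepted.

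If $n>k$, write an untruncated geometric variate as $kg+i$ with $1\le i\le k$. Then $g$ and $i$ are independent. The variable $g$ counts the successes before the first failure of a coin of bias $(1-p)^k\le e^{-1/4}$, and $i$ is generated by the previous case. Generate them in turn, restarting as soon as $kg\ge n$, or if $kg+i>n$.

An attempt takes $O(1)$ expected time and succeeds whenever $g=0$, which has probability at least $1-e^{-1/4}$. All counters fit in $O(1)$ words. ∎

*Remark.* Part (b) also repairs a step in [1]. For $np<1$, the procedure printed there returns the first accepted index, but its analysis omits the probability that no earlier index was accepted. For $n=3$ and $p\to0$, its output distribution tends to $(9,6,4)/19$ rather than to the uniform distribution. The hardness theorem used in Corollary 2 does not depend on that step.
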